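\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,parskip}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{\scshape Shape theorems for first contact percolation\\ without independence in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

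\begin{document}
\maketitle

\begin{abstract}
\noindent In first contact percolation, the edges of $\Z^d$ carry i.i.d.\ random closed sets of times, and an infection can cross an edge only at one of these times. Jahnel, L\"uchtrath and Vu proved a shape theorem for the model with $n$ independent, atom-free contacts on each day. We treat every periodic contact law, assuming no independence, mixing or ergodicity in time, and give necessary and sufficient conditions for the shape theorem. For $d\ge2$, we show that a bounded limiting shape depends H\"older continuously on the void probabilities, and we extend the theorem to laws that are periodic only asymptotically. For renewal contacts with finite mean, this gives a limiting shape in the Hausdorff sense, while the usual strong form of the theorem holds exactly when the minimum of $2d$ inter-arrival times has a finite moment of order $3d$. For tail index in $(0,1)$, we obtain a shape theorem on the scale $\log t$. We also find the exact order of the error in the Poisson approximation. The main tool is a representation of the model by i.i.d.\ monotone circle maps.

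\medskip
\noindent{\footnotesize\textbf{AMS-MSC 2020}: Primary: 60K35; Secondary: 60K05, 82B43}
\end{abstract}

\section{Introduction}\label{sec:intro}
For {\em first passage percolation} (FPP) on $\Z^d$ with i.i.d.\ finite edge weights, it is known exactly when a shape theorem holds. By the work of Cox and Durrett~\cite{CD} and Kesten~\cite{K}, a limiting shape always exists in a weak sense. It is bounded precisely when the edges of weight zero are subcritical, and one moment condition decides whether the convergence is strong. See~\cite{ADH} for a survey.

{\em First contact percolation} (FCP), introduced by Jahnel, L\"uchtrath and Vu~\cite{JLV}, replaces the weight of an edge by the random set of times at which its endpoints meet. The time spent waiting at an edge then depends on when the infection gets there. If the contact law is invariant under all time shifts, the infected set evolves as in an FPP model~\cite[Proposition~2.1]{JLV}. This reduction is not available if the law is only {\em periodic}, that is, invariant under shifts by whole days. The main theorem of~\cite{JLV} is a shape theorem for one periodic family, the perturbed lattices. Its proof uses that different days are independent and that each day contains a contact.

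Other general tools need similar assumptions. The subadditive theorems of Zhang and Zlato\v{s}~\cite{ZZ} for time-dependent environments allow dependence in space, but ask either for a finite range of dependence in time, or for bounded travel times together with uniform mixing in time. This excludes, for instance, pairs of agents with individual habits that persist forever. Outside the periodic setting, Hil\'ario, Ungaretti, Valesin and Vares~\cite[Proposition~1.3]{HUVV} proved a sublinear power bound on the growth for a class of heavy-tailed renewal processes. For renewal processes with finite mean, a shape theorem is predicted in~\cite[Section~2.4.3]{JLV}.

We prove the full analogue of the Cox--Durrett--Kesten theorem for periodic FCP. The argument starts from the observation in~\cite{JLV} that the infection consults each edge only once. Because of this, the function ``next contact after time $s$'' may be replaced by its quantile function, evaluated at a single uniform variable per edge. The replacement turns periodicity {\em in law} into periodicity {\em of every realization}. Each edge then carries a monotone circle map, and Kingman's theorem applies whatever the dependence between days. Moreover, a delay by a whole number of days is passed on unchanged along a path. This allows us to reroute paths around a small density of modified edges, which leads to continuity of the shape and to shape theorems for non-periodic laws, including renewal processes.

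Section~\ref{sec:result} introduces the model, states the results and discusses their relation to earlier methods. The proofs are given in Section~\ref{sec:proofs}.

\section{Setting and main results}\label{sec:result}
Let $d\ge2$; for $d=1$ see Remark~\ref{rem:d1}. We write $o$ for the origin, $|x|$ for the $\ell^1$-norm, $|\g|$ for the number of edges of a path $\g$, and $p_c$ for the bond percolation threshold of $\Z^d$. The nearest-neighbor edges $e$ carry independent copies $\X_e$ of a random closed set $\X\subset\R$. All contact sets in this paper are assumed to be almost surely unbounded above. For a law invariant under integer shifts this only excludes $\P(\X=\emptyset)>0$, in which case a positive density of sites is never infected.

Let $N_e(s):=\min(\X_e\cap[s,\infty))$ be the next contact on $e$, and define $N(s)$ in the same way from $\X$. If $o$ is infected at time $0$, the infection time of $x$ is
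\[
D(x):=\inf\big\{N_{e_k}\circ\dots\circ N_{e_1}(0)\colon (e_1,\dots,e_k)\text{ is a path from $o$ to $x$}\big\}.
\]
This is the quantity $D(o,x)$ of~\cite{JLV}. Put $I(t):=\{x\colon D(x)\le t\}$ and $\widetilde I(t):=I(t)+[-\frac12,\frac12]^d$. Our hypotheses involve the {\em void function} and the largest probability of a contact at a fixed time,
\[
v(s,t):=\P(\X\cap[s,t]=\emptyset)\quad(0\le s\le t),\qquad p_\X:=\sup_{t\ge0}\P(t\in\X).
\]

Given a deterministic seminorm $\varphi$ on $\R^d$, let $\Delta(x):=(D(x)-\varphi(x))/|x|$. We distinguish a strong and a weak form of the shape theorem.
\begin{itemize}
\item[(S)] Almost surely, $\Delta(x)\to0$ as $|x|\to\infty$.
\item[(W)] We have $\Delta(x)\to0$ in probability as $|x|\to\infty$. Moreover, almost surely for every $\eps>0$, the set $\{\Delta<-\eps\}$ is finite and the set $\{\Delta>\eps\}$ has density zero in $\Z^d$.
\end{itemize}
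If $\varphi$ is a norm with unit ball $\Bcal$, then (S) is equivalent to
\begin{equation}\label{eq:shape}
\P\big((1-\eps)\Bcal\subset t^{-1}\widetilde I(t)\subset(1+\eps)\Bcal\text{ for all large }t\big)=1\qquad\text{for all }\eps\in(0,1).
\end{equation}
In the same case, (W) yields the second inclusion and shows that the volume of $\Bcal\setminus t^{-1}\widetilde I(t)$ tends to zero. Hence it implies that $t^{-1}\widetilde I(t)\to\Bcal$ almost surely in the Hausdorff metric. The time constant of FPP with weight distribution $\mu$ is denoted by $\varphi^{(\mu)}$, and its unit ball by $\Bcal^{(\mu)}$.

\subsection{Periodic contact times}
We call $\X$ {\em periodic} if $v(s+1,t+1)=v(s,t)$ for all $0\le s\le t$. This holds whenever $\X+1$ has the same law as $\X$.

\begin{thm}[Shape theorem]\label{thm:shape}
Let $\X$ be periodic.
\begin{enumerate}[(i)]
\item There is a seminorm $\varphi_\X$, depending only on $v$ and $d$, for which {\rm(W)} holds.
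\item If $p_\X<p_c$, then $\varphi_\X$ is a norm. If $p_\X\ge p_c$, then $\varphi_\X\equiv0$.
\item Property {\rm(S)} holds if and only if
\begin{equation}\label{eq:moment}
\int_0^\infty t^{d-1}v(0,t)^{2d}\,\d t<\infty.
\end{equation}
\end{enumerate}
In particular, \eqref{eq:shape} holds for some compact convex set $\Bcal$ if and only if $p_\X<p_c$ and \eqref{eq:moment} is satisfied.
\end{thm}

\begin{example}\label{ex:periodic}
\begin{enumerate}[(i)]
\item {\em Perturbed lattices.} Place $n$ contacts in each day $[k,k+1)$, with all times of day i.i.d. Then $v(0,1)=0$ and $p_\X=1-(1-m)^n$, where $m$ is the mass of the largest atom of the time-of-day distribution. Thus \eqref{eq:shape} holds with a compact shape exactly when $1-(1-m)^n<p_c$. The case $m=0$ is the one treated in~\cite[Theorem~2.5]{JLV}.
\item {\em Persistent habits.} Let each edge draw, once and for all, a non-zero, locally integrable, $1$-periodic intensity function from an arbitrary distribution. Given this function, let its contacts be Poisson. Such a process is in general neither stationary nor mixing, and its gaps are unbounded. Since $p_\X=0$, it has a compact limiting shape.
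\end{enumerate}
\end{example}

The shape is not continuous under weak convergence of the contact law~\cite[Remark~3.8]{JLV}, and conditions for continuity are asked for in~\cite[Section~2.4.4]{JLV}. Uniform convergence of the void functions is such a condition.

\begin{thm}[Continuity]\label{thm:cont}
Let $\Y$ be periodic with void function $w$ and $p_\Y<p_c$. There are $K,\eta_0>0$ such that every periodic $\X$ with $\eta:=\sup_{0\le s\le t}|v(s,t)-w(s,t)|\le\eta_0$ satisfies
\[
|\varphi_\X(x)-\varphi_\Y(x)|\le K\eta^{1/d}|x|\qquad\text{for all }x\in\R^d.
\]
\end{thm}

\subsection{Asymptotically periodic contact times}
The next result asks for periodicity only in the limit of large times, with no rate of convergence. Put $\bar v(r):=\sup_{s\ge0}v(s,s+r)$.

\begin{thm}[Shape theorem beyond periodicity]\label{thm:asym}
Let $p_\X<p_c$, and suppose that there is a periodic $\Y$ with void function $w$ such that
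\begin{equation}\label{eq:asym}
\lim_{s\uparrow\infty}\ \sup_{t\ge s}|v(s,t)-w(s,t)|=0.
\end{equation}
Then $\varphi_\Y$ is a norm, and the FCP based on $\X$ satisfies {\rm(W)} with $\varphi=\varphi_\Y$. It satisfies {\rm(S)} if, in addition,
\begin{equation}\label{eq:moment-bar}
\int_0^\infty r^{d-1}\bar v(r)^{2d}\,\d r<\infty.
\end{equation}
\end{thm}

Some condition on $p_\X$ is needed, because $\P(t\in\X)>p_c$ makes $I(t)$ infinite with positive probability.

We apply this to the renewal process $\X=\{\xi_1+\dots+\xi_k\colon k\ge1\}$, where the $\xi_i$ are i.i.d.\ in $(0,\infty)$ with tail $G(t):=\P(\xi_1>t)$. If $\E\xi_1<\infty$, let $\mu$ be the equilibrium law of the waiting time. In the non-arithmetic case it has density $G/\E\xi_1$. In the arithmetic case we normalize the span to one, and $\mu(\{k\})=G(k)/\E\xi_1$ for $k\in\N_0$.

\begin{thm}[Renewal contacts]\label{thm:renewal}
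Let $\X$ be a renewal process with $p_\X<p_c$, which is automatic if $\xi_1$ has no atoms.
\begin{enumerate}[(i)]
\item If $\E\xi_1<\infty$, then {\rm(W)} holds with the norm $\varphi^{(\mu)}$. Property {\rm(S)} holds if and only if
\begin{equation}\label{eq:3d}
\E\big[\min\{\xi_1,\dots,\xi_{2d}\}^{3d}\big]<\infty.
\end{equation}
\item Suppose that $G$ is regularly varying with index $-\alpha$, where $0<\alpha<1$. Let $\mu_\alpha$ have density $\pi^{-1}\sin(\pi\alpha)(\e^r-1)^{-\alpha}$ on $(0,\infty)$. Then, for every $\eps\in(0,1)$, almost surely for all large $t$,
\[
(1-\eps)\Bcal^{(\mu_\alpha)}\subset\frac{\widetilde I(t)}{\log t}\subset(1+\eps)\Bcal^{(\mu_\alpha)}.
\]
\end{enumerate}
\end{thm}

So the prediction of~\cite{JLV} for finite means is correct in the Hausdorff sense, but not always in the sense of~\eqref{eq:shape}. If $G(t)$ is of order $t^{-\alpha}$, Condition~\eqref{eq:3d} reads $\alpha>3/2$ in every dimension $d\ge2$.

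\subsection{Comparison of infection speeds}
Let $\Bcal_n$ be the shape of the perturbed lattice in Example~\ref{ex:periodic} with uniform times of day. By~\cite[Theorem~2.5]{JLV}, every other atom-free distribution gives the same shape. Let $\Bcal_n'$ be the shape when each edge draws $n$ uniform times of day once and repeats them daily, and let $\Bcal_R$ be the shape of FPP with exponential weights of mean one. It is shown in~\cite{JLV} that $n\Bcal_R\subset\Bcal_n\subset\Bcal'_n$ and that $\Bcal_n/n\to\Bcal_R$. We make both inclusions strict and determine the rate.

\begin{thm}[Sharp Poisson approximation]\label{thm:poisson}
There are $0<c<C<\infty$, depending only on $d$, such that for all $n\in\N$,
\[
(n+c)\Bcal_R\subset\tfrac12\Bcal'_{2n}\subset\Bcal_n\subset\operatorname{int}\Bcal_n'\subset(n+C)\Bcal_R.
\]
In particular, the Hausdorff distance between $\Bcal_n/n$ and $\Bcal_R$ is of exact order $1/n$.
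\end{thm}

At one expected contact per day, the rigid model behind $\Bcal_1'$ is in fact the fastest of all periodic point processes without fixed contact times.

\begin{proposition}[The shifted lattice is fastest]\label{prop:rigid}
Let $\X$ be a simple point process whose law is invariant under integer shifts, with $p_\X=0$ and $\lambda<\infty$ expected contacts per day. Then its limiting shape is contained in $\lambda\Bcal'_1$.
\end{proposition}

\subsection{Further discussion and outlook}
\subsubsection{Relation to earlier methods}
Couplings of two particular FCP models through uniform variables on the edges appear in the proof of~\cite[Proposition~2.7]{JLV}. That Kingman's theorem handles environments whose realizations are periodic in time is well known, see the introduction of~\cite{ZZ}. Our contribution at this point is the reduction of every periodic law to such an environment.

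The use of contours of fast edges to avoid moment assumptions is due to~\cite{CD,K}, and moving the endpoints to nearby well-connected sites follows~\cite{CT}. Detours around bad edges underlie the continuity theorems for FPP in~\cite{CK,GMPT}. The exponent $1/d$ is familiar from greedy lattice animals~\cite{M}. Strict inequalities between two FPP models go back to~\cite{BK}.

Our representation also shows that $v\le w$ implies $\varphi_\X\le\varphi_\Y$. We recall that an ordering of void probabilities has been proposed as a speed-up criterion, with a strict inequality for $d=1$, in a recent preprint on convex order in FCP. We could not verify that reference, and we claim no priority for this comparison.

\subsubsection{Open questions}
Our argument needs an exact period in the limit, so it does not cover two cycles of incommensurable lengths. We do not know whether the exponent in Theorem~\ref{thm:cont} is optimal. Theorem~\ref{thm:renewal} leaves out the remaining laws with infinite mean, such as those with tail index $\alpha=1$.

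\section{Proofs}\label{sec:proofs}
Section~\ref{sec:maps} sets up the representation and Section~\ref{sec:detours} the rerouting of paths. Theorem~\ref{thm:shape} is proved in Section~\ref{sec:proof-shape}, Theorems~\ref{thm:cont} and~\ref{thm:asym} in Section~\ref{sec:proof-stab}, and the applications in the last two subsections.

We quote four facts about FPP. Let $\tau=(\tau_e)$ be i.i.d.\ weights with law $\mu$ on $[0,\infty)$. Write $\tau(\g):=\sum_{e\in\g}\tau_e$, and let $\rho_\tau(x,y)$ be the infimum of $\tau(\g)$ over all paths from $x$ to $y$.
\begin{enumerate}[(F1)]
\item For $x\in\Z^d$, we have $\rho_\tau(o,nx)/n\to\varphi^{(\mu)}(x)$ in probability. The limit is a norm if $\mu(\{0\})<p_c$ and vanishes otherwise. See~\cite{K} or~\cite[Theorems~1, 2 and~4]{CT}.
\item If $\mu(\{0\})<p_c$ and the minimum of $2d$ weights has a finite $d$-th moment, then $\rho_\tau(o,x)=\varphi^{(\mu)}(x)+o(|x|)$ almost surely~\cite{CD},~\cite[Theorem~1.7]{K}.
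\item If $\mu(\{0\})<p_c$, there is a constant $a>0$ such that almost surely, for every $y$, all but finitely many self-avoiding paths $\g$ from $y$ satisfy $\tau(\g)\ge a|\g|$. This is~\cite[Proposition~5.8]{K} with the Borel--Cantelli lemma.
\item If $\mu$ has all moments, there is a constant $b<\infty$ such that almost surely all but finitely many self-avoiding paths $\g$ from $o$ satisfy $\tau(\g)\le b|\g|$. This is the bound of~\cite{CGGK} for site weights, applied to each of the $d$ edge directions.
\end{enumerate}
We also need one geometric fact. Two sites are {\em $*$-adjacent} if their $\ell^\infty$-distance is one, whereas paths always take nearest-neighbor steps. For a finite $*$-connected set $C$, let $\widehat C\supset C$ be the set of sites from which every infinite self-avoiding path meets $C$. Let $\partial C$ be the set of sites outside $\widehat C$ that are $*$-adjacent to $C$.
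\begin{enumerate}[(F1)]\setcounter{enumi}{4}
\item Any two sites of $\partial C$ are joined by a path inside $\partial C$, see~\cite[Lemma~2.23]{K} or~\cite{T}.
\end{enumerate}

\subsection{Representation by circle maps}\label{sec:maps}
A {\em crossing map} is a non-decreasing function $f\colon[0,\infty)\to[0,\infty)$ with $f(s)\ge s$. Random crossing maps are always taken to be jointly measurable in $s$ and the randomness. For a family $f=(f_e)$ and a path $\g=(e_1,\dots,e_k)$, put
\[
f_\g:=f_{e_k}\circ\dots\circ f_{e_1},\qquad A^f_s(x,y):=\inf\{f_\g(s)\colon\g\text{ is a path from $x$ to $y$}\}.
\]
Erasing a loop does not increase $f_\g(s)$, so self-avoiding paths suffice. The $N_e$ are left-continuous crossing maps, and $D(x)=A_0^N(o,x)$.

\begin{lemma}[Only one-time marginals matter]\label{lem:marginals}
Let $f$ and $g$ be two i.i.d.\ families of crossing maps such that $f_e(s)$ and $g_e(s)$ have the same law for each fixed $s$. Then the fields $(A^f_0(o,x))_{x\in\Z^d}$ and $(A^g_0(o,x))_{x\in\Z^d}$ have the same law.
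\end{lemma}
\begin{proof}
Arrival times within a box decrease to the unrestricted ones as the box grows. We may therefore work in a finite box, where all infima are attained. Take $f$ and $g$ independent and exchange the maps one edge at a time.

Consider the step for $e=\{y,z\}$. Let $A$ denote the arrival times for the current family, and $A'$ those for paths avoiding $e$. Set $\sigma:=\min\{A'_0(o,y),A'_0(o,z)\}$. We claim that, for all $x$,
\begin{equation}\label{eq:one-edge}
A_0(o,x)=\min\big\{A'_0(o,x),\ A'_{f_e(\sigma)}(y,x),\ A'_{f_e(\sigma)}(z,x)\big\}.
\end{equation}
A self-avoiding path that uses $e$ reaches it no earlier than $\sigma$, crosses it no earlier than $f_e(\sigma)$, and avoids it afterwards. This gives ``$\ge$''. For ``$\le$'', suppose that $\sigma=A_0'(o,y)$. The third term is then the arrival time of a path through $e$, and the second is at least $A'_\sigma(y,x)\ge A_0'(o,x)$. The case $\sigma=A_0'(o,z)$ is symmetric.

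Given the maps on all other edges, $\sigma$ and $A'$ are fixed, and $f_e(\sigma)$ has the same law as $g_e(\sigma)$. By~\eqref{eq:one-edge}, the exchange preserves the law of the whole field.
\end{proof}

The function $t\mapsto v(s,t)=\P(N(s)>t)$ is right-continuous and decreases to zero. For $u>0$ we can thus define
\[
Q_v(s,u):=\min\{t\ge s\colon v(s,t)\le u\},
\]
which equals $s$ if $u\ge1$. For $t\ge s$,
\begin{equation}\label{eq:quantile}
Q_v(s,u)>t\iff u<v(s,t).
\end{equation}
Since $v(s,t)$ is non-decreasing in $s$, each $Q_v(\cdot,u)$ is a crossing map. Let $(U_e)$ be i.i.d.\ uniform on $(0,1)$. By~\eqref{eq:quantile}, $Q_v$ is jointly measurable and $Q_v(s,U_e)$ has the law of $N(s)$. All our statements concern the law of the field $D$. So by Lemma~\ref{lem:marginals} we may take
\[
D(x)=A_0^h(o,x),\qquad h_e:=Q_v(\cdot,U_e),
\]
and we do so unless the original sets $\X_e$ are mentioned.

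A crossing map is called {\em daily} if $f(s+1)=f(s)+1$ for all $s$, that is, if it lifts a monotone circle map of degree one. {\em If $v$ is periodic, then $Q_v(\cdot,u)$ is daily for every $u$.} Compositions of daily maps are daily. For a family of daily maps, define
\[
T^f(x,y):=\min\{\lceil f_\g(0)\rceil\colon\g\text{ is a path from $x$ to $y$}\}.
\]
Using $f_{\g'}(f_\g(0))\le f_{\g'}(\lceil f_\g(0)\rceil)=\lceil f_\g(0)\rceil+f_{\g'}(0)$, we obtain
\begin{equation}\label{eq:triangle}
A_0^f\le T^f\le A^f_0+1\qquad\text{and}\qquad T^f(x,z)\le T^f(x,y)+T^f(y,z).
\end{equation}
No random time shift appears in this triangle inequality.

\begin{lemma}[Slow edges]\label{lem:slow}
For $p\in(p_\X,1)$ and $s_0<\infty$, there is $\delta>0$ such that $Q_v(s,u)>s+\delta$ whenever $s\le s_0$ and $u<1-p$. If $\X$ is periodic, one $\delta$ works for all $s\ge0$. Moreover, for every periodic $\X$ the supremum defining $p_\X$ is attained.
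\end{lemma}
\begin{proof}
As $\X$ is closed, $\P(\X\cap[t-\eps,t+\eps]\ne\emptyset)\downarrow\P(t\in\X)$ as $\eps\downarrow0$. Hence $t\mapsto\P(t\in\X)$ is upper semicontinuous, and each $t\ge0$ has a neighborhood that is hit with probability less than $p$. By compactness of $[0,s_0+1]$, there is $\delta>0$ with $v(s,s+\delta)\ge1-p$ for all $s\le s_0$. Now apply~\eqref{eq:quantile}. In the periodic case it suffices to consider times in $[0,1]$.
\end{proof}

\subsection{Detours}\label{sec:detours}
A {\em marking} is a rule, the same for all edges, that uses $U_e$ alone to declare $e$ {\em good} or {\em bad}, and to declare some bad edges {\em defective}. Suppose that an edge is bad with probability at most $q$ and defective with probability at most $\eta$, where $0<\eta\le q\le1/(2d)$. A site is called bad (defective) if it is incident to a bad (defective) edge, and good if it is not bad. A {\em cluster} is a $*$-connected component of the set of bad sites.

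For a finite $*$-connected set $C$ and $z\in C$, let $\Ecal(z,C)$ be the event that $z$ is defective and all sites of $C$ are bad. At least $|C|-2d-1$ sites of $C$ are neither equal nor adjacent to $z$. At least half of these have the same parity, and thus share no edges. Therefore
\[
\P(\Ecal(z,C))\le2d\eta\,(2dq)^{(|C|-2d-1)_+/2}.
\]
There is $\kappa=\kappa(d)$ such that a given site lies in at most $\kappa^k$ $*$-connected sets of size $k$. So there is $K_1=K_1(d)\ge1$ such that, whenever $\e\kappa\sqrt{2dq}\le1/2$,
\begin{equation}\label{eq:peierls}
\sum_{C\ni z}\e^{|C|}\,\P(\Ecal(z,C))\le K_1\eta.
\end{equation}
We fix $q=q(d)>0$ so small that this holds and $2\cdot3^dK_1q\le1$. {\em From now on, every marking is required to have bad edges with probability at most $q$.} Declaring all bad edges defective in~\eqref{eq:peierls} shows that all clusters are almost surely finite.

A site is {\em free} if it lies in $\widehat C$ for no cluster $C$. Let $R_x$ be the supremum of $|C|$ over all clusters with $x\in\widehat C$, with $R_x:=0$ if $x$ is free.

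\begin{lemma}[Free sites]\label{lem:free}
The variable $R_x$ has an exponentially decaying tail, so $R_x=o(|x|)$ almost surely. If $|y-x|_\infty>R_x$, then every path from $y$ to $x$ contains a free site $z$ with $|z-x|_\infty\le R_x$.
\end{lemma}
\begin{proof}
If $x\in\widehat C$, all $2d$ axis-parallel rays from $x$ meet $C$. Hence $\widehat C$ lies in the smallest box containing $C$, and $\widehat C\cup\partial C$ lies within $\ell^\infty$-distance $|C|$ of $x$. Also, $C$ contains one of the first $|C|$ sites of a fixed ray from $x$. By~\eqref{eq:peierls} with all bad edges defective, $\P(R_x\ge k)\le K_1q\sum_{j\ge k}j\e^{-j}$ for $k\ge1$.

For the second claim we may assume that $x$ is not free. Among the finitely many clusters with $x\in\widehat C$, choose one for which $\widehat C$ is maximal under inclusion. Since $y\notin\widehat C$, a path from $y$ to $x$ meets $C$, and the site just before its first visit lies in $\partial C$. It remains to see that all sites of $\partial C$ are free.

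Suppose that $\partial C$ meets $\widehat{C'}$ for a cluster $C'$. The set $\partial C$ consists of good sites and is connected by (F5), so $\partial C\subset\widehat{C'}$. An infinite self-avoiding path from $\widehat C$ is in $\partial C$ just after its last visit to $C$, and therefore meets $C'$ later. Thus $\widehat C\cup\partial C\subset\widehat{C'}$, which contradicts maximality.
\end{proof}

\begin{lemma}[Cost of avoiding defects]\label{lem:detour}
There is $K_0=K_0(d)$ with the following property. For every marking and $\eta$ as above, there is a stationary field $Z_x\ge1$ with $\E Z_x\le2$ such that the following holds almost surely. Let $M\in\N$, and let $f$ be any family of daily maps with $f_e(0)\le M$ on all good edges. Then for every path $\g$ from a free site $x$ to a free site $y$, there is a path $\g'$ from $x$ to $y$ without defective edges such that
\[
f_{\g'}(0)\le f_\g(0)+K_0M\big(\eta^{1/d}|\g|+\log Z_x\big).
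\]
\end{lemma}
\begin{proof}
Let $\mathcal K$ be the set of clusters in which $\g$ visits a defective site.

{\bf Construction.} Follow $\g$ until its next step would enter some $C\in\mathcal K$. The path built so far joins the current site to the free site $x$ and avoids $C$. Hence the current site is in $\partial C$. The site just after the last visit of $\g$ to $C$ is also in $\partial C$, because it is joined to the free site $y$ outside $C$. Connect these two sites by a self-avoiding path in $\partial C$, using (F5), and continue along $\g$ in the same way. Each cluster is bypassed at most once. The detours consist of good edges, and the retained parts of $\g$ avoid all clusters of $\mathcal K$. So the resulting path $\g'$ has no defective edge.

{\bf Delay.} The detour around $C$ has $\ell\le(3^d-1)|C|$ edges. If it is entered at time $s$, it is completed by time $\lceil s\rceil+M\ell\le s+3^dM|C|$. The segment that it replaces is completed no earlier than $s$. Daily maps are monotone and commute with integer shifts, so induction over the detours gives
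\begin{equation}\label{eq:delay}
f_{\g'}(0)\le f_\g(0)+3^dM\sum_{C\in\mathcal K}|C|.
\end{equation}

{\bf Size of the clusters.} Put $\theta:=3(2K_1\eta)^{1/d}\le1$. Then
\[
\sum_{z\in\Z^d}\e^{-\theta|z|}\le(1+2/\theta)^d\le(3/\theta)^d=(2K_1\eta)^{-1}.
\]
With $z_0:=x$, define
\[
Z_x:=1+\sum_{m\ge1}\ \sum_{(z_i,C_i)_{i\le m}}\ \prod_{i=1}^m\e^{|C_i|-\theta|z_i-z_{i-1}|}\,\mathbf 1_{\Ecal(z_i,C_i)}.
\]
The inner sum runs over finite $*$-connected sets $C_i$ at mutual $\ell^\infty$-distance at least two, and over sites $z_i\in C_i$. The events in each product depend on disjoint sets of edges. Summing over $(z_m,C_m),\dots,(z_1,C_1)$ in turn and using~\eqref{eq:peierls}, we get $\E Z_x\le\sum_{m\ge0}2^{-m}=2$.

In each cluster of $\mathcal K$, pick the first defective site visited by $\g$. List these sites as $z_1,\dots,z_m$ in the order of their first visits. Then $\sum_i|z_i-z_{i-1}|\le|\g|$, and the corresponding term of $Z_x$ shows that $\sum_{C\in\mathcal K}|C|\le\theta|\g|+\log Z_x$. Together with~\eqref{eq:delay}, this proves the lemma.
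\end{proof}

\subsection{Proof of the periodic shape theorem}\label{sec:proof-shape}
Given a marking, let $x^*$ be a free site nearest to $x$ in the $\ell^\infty$-distance, with ties broken by a fixed ordering of the differences $x^*-x$. By Lemma~\ref{lem:free}, $|x^*-x|_\infty\le R_x$. We first prove a shape theorem on the free sites. The parameter $\beta$ below will be needed in Section~\ref{sec:proof-stab}.

\begin{lemma}[Inverse speed on free sites]\label{lem:constant}
Let $\Y$ be periodic with void function $w$. There is a seminorm $\varphi_\Y$, depending only on $w$ and $d$, with the following property. Let $\beta\in\R$ and $f_e:=Q_w(\cdot,(U_e+\beta)\bmod 1)$. Consider a marking for which $f_e(0)\le M$ on good edges, for some $M\in\N$. Then almost surely
\begin{equation}\label{eq:free-shape}
T^f(o^*,x^*)=\varphi_\Y(x)+o(|x|)\qquad\text{as }|x|\to\infty.
\end{equation}
\end{lemma}
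\begin{proof}
Write $T=T^f$. Declare all bad edges defective, which does not change the free sites. Apply Lemma~\ref{lem:detour} with $\eta=q$, with the map $s\mapsto s+1$ on every edge, and with a shortest lattice path from $x^*$ to $y^*$. This gives a path of at most $(1+K_0)|x^*-y^*|+K_0\log Z_{x^*}$ good edges from $x^*$ to $y^*$. By~\eqref{eq:triangle}, $T(x^*,y^*)$ is at most $M$ times this number. Put
\[
L_x:=R_x+\log\sum_{z\in\Z^d}\e^{-|z-x|}Z_z.
\]
Then $\log Z_{x^*}\le dL_x$. The $L_x$ are identically distributed with an exponentially decaying tail, so $L_x=o(|x|)$ almost surely. For a constant $K'=K'(d,M)$, we conclude that
\begin{equation}\label{eq:lipschitz}
T(x^*,y^*)\le K'\big(|x-y|+L_x+L_y\big)\qquad\text{for all }x,y\in\Z^d.
\end{equation}

For $y\in\Z^d\setminus\{o\}$, the array $T((my)^*,(ny)^*)$, $0\le m<n$, is subadditive by~\eqref{eq:triangle} and integrable by~\eqref{eq:lipschitz}. It is stationary under the spatial shift by $y$, which is ergodic. By Kingman's theorem, $T(o^*,(ny)^*)/n$ converges almost surely and in $L^1$ to a constant $\varphi(y)$. Put $\varphi(o):=0$. Taking expectations shows that $\varphi$ is subadditive, that $\varphi(ny)=n\varphi(y)$ for $n\in\N$, and that $0\le\varphi(y)\le K'|y|$. So $\varphi$ extends to a subadditive, positively homogeneous, $K'$-Lipschitz function on $\R^d$.

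Fix $m\in\N$. For $|x|\ge m$, let $n:=\lfloor|x|/m\rfloor$ and let $y$ be a lattice point nearest to $x/n$. Then $|y|\le2m+d$ and $|x-ny|\le d|x|/m$. Only finitely many $y$ occur, so~\eqref{eq:triangle} and~\eqref{eq:lipschitz} give
\[
\limsup_{|x|\to\infty}\frac{|T(o^*,x^*)-\varphi(x)|}{|x|}\le\frac{2K'd}{m}\qquad\text{almost surely}.
\]
Letting $m\to\infty$ proves~\eqref{eq:free-shape} with $\varphi$ in place of $\varphi_\Y$.

Finally, $T(x,x^*)$ and $T(x^*,x)$ are finite, and their laws do not depend on $x$. Hence $T(o,nx)/n\to\varphi(x)$ in probability. The law of $T(o,nx)$ depends neither on $\beta$ nor on the marking, and is unchanged under $x\mapsto-x$. So $\varphi$ is a seminorm determined by $w$ and $d$.
\end{proof}

The passage from free sites to all sites does not use periodicity.

\begin{lemma}[From free sites to all sites]\label{lem:transfer}
Let $\X$ satisfy $\bar v(r)\to0$ as $r\to\infty$. Fix a marking, a seminorm $\varphi$ and $\eps\ge0$.
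\begin{enumerate}[(i)]
\item If $\liminf\Delta(x)\ge-\eps$ almost surely as $|x|\to\infty$ along free sites, then the same holds along all sites.
\item Suppose that $\limsup\Delta(x)\le\eps$ almost surely along free sites, and let $\eps'>\eps$. Then $\P(\Delta(x)>\eps')\to0$, and the set $\{\Delta>\eps'\}$ almost surely has density zero. Under~\eqref{eq:moment-bar} it is almost surely finite.
\end{enumerate}
\end{lemma}
\begin{proof}
For large $|x|$, Lemma~\ref{lem:free} shows that $D(x)$ is at least the minimum of $D(z)$ over all free $z$ with $|z-x|_\infty\le R_x=o(|x|)$. This gives (i).

For (ii), put $\tau_e:=1+\sup_{s\ge0}(h_e(s)-s)$. By~\eqref{eq:quantile}, we have $\tau_e>1+r$ if and only if $U_e<\bar v(r)$. The $\tau_e$ are therefore finite and i.i.d., and clearly
\begin{equation}\label{eq:dominate}
D(x)\le D(z)+\rho_\tau(z,x)\qquad\text{for all }x,z\in\Z^d.
\end{equation}
Taking $z=x^*$ gives $\Delta(x)\le\eps+o(1)+\rho_\tau(x^*,x)/|x|$ almost surely. The field $\rho_\tau(x^*,x)$ is finite, stationary and ergodic, so $\P(\Delta(x)>\eps')\to0$. Moreover, for each $r$, all but finitely many sites of $\{\Delta>\eps'\}$ satisfy $\rho_\tau(x^*,x)>r$. By the ergodic theorem, the upper density of this set is at most $\P(\rho_\tau(o^*,o)>r)$, which tends to zero as $r\to\infty$.

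Under~\eqref{eq:moment-bar}, (F2) applies to $\tau$. For large $|x|$, take a path of minimal $\tau$-weight from $o$ to $x$, which exists since $\tau_e\ge1$. By Lemma~\ref{lem:free} it contains a free site $z$ with $|z-x|=o(|x|)$. Then (F2) gives $\rho_\tau(z,x)=\rho_\tau(o,x)-\rho_\tau(o,z)=o(|x|)$. By~\eqref{eq:dominate}, $\limsup\Delta(x)\le\eps$ along all sites.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
{\bf Part (i).} Choose $M\in\N$ with $v(0,M)\le q$, and call $e$ bad if $h_e(0)>M$. By~\eqref{eq:triangle}, the difference between $D(x)$ and $T^h(o^*,x)$ is bounded by a finite random variable that does not depend on $x$. So Lemma~\ref{lem:constant} gives $\Delta(x)\to0$ along free sites, with $\varphi=\varphi_\X$. Since $[s,s+r]\supset[\lceil s\rceil,\lceil s\rceil+r-1]$, periodicity implies
\begin{equation}\label{eq:vbar}
\bar v(r)\le v(0,r-1)\qquad\text{for }r\ge1.
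\end{equation}
Thus Lemma~\ref{lem:transfer} applies with $\eps=0$ and yields (W).

{\bf Part (ii).} Let $p_\X<p<p_c$. By Lemma~\ref{lem:slow}, $D(x)\ge\rho_\tau(o,x)$ for the weights $\tau_e:=\delta\mathbf 1\{U_e<1-p\}$. So $\varphi_\X$ is a norm by (F1).

If $p_\X\ge p_c$, choose $t_0\ge0$ with $\P(t_0\in\X)=p_\X$ and put $\tau_e:=\lceil h_e(t_0)-t_0\rceil$. We have $h_e(t_0+k)\le t_0+k+\tau_e$ for all $k\in\N_0$, and hence $D(x)\le t_0+\rho_\tau(o,x)$. Since $\P(\tau_e=0)=p_\X$, (F1) gives $\varphi_\X\equiv0$.

{\bf Part (iii).} By~\eqref{eq:vbar}, Condition~\eqref{eq:moment} implies~\eqref{eq:moment-bar}, and then (S) follows from Lemma~\ref{lem:transfer}. Conversely, $D(x)\ge\min_{e\ni x}h_e(0)$ for $x\ne o$, and these minima are independent for sites with $|x|$ even. If~\eqref{eq:moment} fails, then $\sum_{|x|\text{ even}}v(0,r|x|)^{2d}=\infty$ for every $r>0$. The second Borel--Cantelli lemma gives $\limsup D(x)/|x|=\infty$ almost surely, so (S) fails.

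For the last assertion, suppose that~\eqref{eq:shape} holds with a compact convex set $\Bcal$. Then (W) rules out $\varphi_\X\equiv0$ and identifies $\Bcal$ as the unit ball of $\varphi_\X$. The assertion now follows from (ii) and (iii).
\end{proof}

\begin{remark}[Dimension one]\label{rem:d1}
Section~\ref{sec:maps} is also valid for $d=1$. There, a periodic $\X$ satisfies (S) if and only if $\E N(0)<\infty$. Indeed, if the mean is finite, Kingman's theorem applies directly to $T^h(m,n)$. If it is infinite, $h_e(s)\ge s+h_e(0)-1$ gives $D(x)/|x|\to\infty$. The inverse speed is positive if $p_\X<1$, by Lemma~\ref{lem:slow} and the law of large numbers, while $D\le1$ if $p_\X=1$.
\end{remark}

\subsection{Proofs of the stability results}\label{sec:proof-stab}
Theorems~\ref{thm:cont} and~\ref{thm:asym} both follow from the next statement. The idea is that an error $\eta$ in the void function amounts to a shift of $U_e$ by $\eta$. A cyclic shift preserves the uniform distribution, so only the edges at which the shift wraps around have to be avoided.

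\begin{proposition}[Stability]\label{prop:stab}
Let $\Y$ be periodic with void function $w$ and $p_\Y<p_c$. There are $K>0$ and $\eta_0\in(0,p_c-p_\Y)$ with the following property. Let $0<\eta\le\eta_0$, and let $\X$ satisfy $p_\X<p_c$, $\bar v(r)\to0$ and, for some $s_0\ge0$,
\[
|v(s,t)-w(s,t)|\le\eta\qquad\text{for all }t\ge s\ge s_0.
\]
Then all conclusions of Lemma~\ref{lem:transfer} hold with $\varphi=\varphi_\Y$ and $\eps=K\eta^{1/d}$.
\end{proposition}
\begin{proof}
Fix $p_\Y<p<p'<p_c$ and set $\eta_0:=\min\{q/2,p'-p\}$. Choose $M\in\N$ with $w(0,M)\le q/2$. Let $\delta$ be given by Lemma~\ref{lem:slow} for $\Y$ and $p$. Let $a$ be the constant of (F3) for weights that equal $0$ with probability $p'$ and $\delta$ otherwise. Put
\[
K_2:=2a^{-1}\max_{|x|=1}\varphi_\Y(x),\qquad K:=K_0MK_2.
\]
These constants depend only on $w$ and $d$. By the definition of the quantile functions, for $s\ge s_0$,
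\begin{equation}\label{eq:sandwich}
Q_w(s,U_e+\eta)\le h_e(s),\qquad\text{and}\qquad h_e(s)\le Q_w(s,U_e-\eta)\quad\text{if }U_e>\eta.
\end{equation}
We verify the two hypotheses of Lemma~\ref{lem:transfer}, each with its own marking.

{\bf Upper bound.} Let $f_e:=Q_w(\cdot,(U_e-\eta)\bmod1)$. Call $e$ defective if $U_e\le\eta$, and bad if it is defective or $f_e(0)>M$. Bad edges have probability at most $q$. For a free site $x$, let $\g$ be a self-avoiding path attaining $T^f(o^*,x)$, which equals $\varphi_\Y(x)+o(|x|)$ by Lemma~\ref{lem:constant}. For large $|x|$, Lemma~\ref{lem:slow} and (F3) give $a|\g|\le f_\g(0)$, and hence $|\g|\le K_2|x|$. Lemma~\ref{lem:detour} provides a path $\g'$ from $o^*$ to $x$ without defective edges such that
\[
f_{\g'}(0)\le\varphi_\Y(x)+K\eta^{1/d}|x|+o(|x|).
\]
Take an integer $k>\max\{s_0,D(o^*)\}$. By~\eqref{eq:sandwich}, we have $D(x)\le h_{\g'}(k)\le f_{\g'}(k)=k+f_{\g'}(0)$. Thus $\limsup\Delta(x)\le K\eta^{1/d}$ along free sites.

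{\bf Lower bound.} Now let $f_e:=Q_w(\cdot,(U_e+\eta)\bmod1)$ and $g_e:=Q_w(\cdot,U_e+\eta)$. Call $e$ defective if $U_e\ge1-\eta$, and bad if it is defective or $f_e(0)>M$. The map $g_e$ is daily. It is the identity on defective edges and equals $f_e$ on all others, so $T^g\le T^f$. Also, $g_e(s)>s+\delta$ for all $s$ whenever $U_e<1-p'$.

For a free site $x$, let $\g$ be a self-avoiding path attaining $T^g(o^*,x)$. As before, $|\g|\le K_2|x|$ for large $|x|$. Apply Lemma~\ref{lem:detour} to $g$ and $\g$. The families $f$ and $g$ agree along the resulting path $\g'$, so
\begin{equation}\label{eq:lower}
\varphi_\Y(x)+o(|x|)=T^f(o^*,x)\le1+g_{\g'}(0)\le T^g(o^*,x)+K\eta^{1/d}|x|+o(|x|).
\end{equation}

It remains to compare $T^g$ with $D$. Choose $p''\in(p_\X,p_c)$, and let $\delta''$ be given by Lemma~\ref{lem:slow} for $\X$, $p''$ and $s_0$. A path $\g$ with $h_\g(0)\le s_0$ has at most $s_0/\delta''$ edges with $U_e<1-p''$. By (F3), the set $I(s_0)$ is almost surely finite, and so is the set $F$ of its neighbors. Along any path from $o$ to $x\notin I(s_0)$, the first site outside $I(s_0)$ belongs to $F$ and is reached after time $s_0$. Using~\eqref{eq:sandwich} and~\eqref{eq:triangle}, we get
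\[
D(x)\ge\min_{y\in F}A^h_{s_0}(y,x)\ge\min_{y\in F}A^g_0(y,x)\ge T^g(o^*,x)-1-\max_{y\in F}T^g(o^*,y).
\]
The maximum is finite and does not depend on $x$. With~\eqref{eq:lower}, this gives $\liminf\Delta(x)\ge-K\eta^{1/d}$ along free sites.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
We may assume $\eta>0$. We have $p_\X\le p_\Y+\eta_0<p_c$, and $\bar v(r)\to0$ by~\eqref{eq:vbar}. Proposition~\ref{prop:stab} with $s_0=0$ gives
\[
\P\big(|D(nx)/n-\varphi_\Y(x)|>\eps'|x|\big)\to0
\]
for all $x\in\Z^d\setminus\{o\}$ and $\eps'>K\eta^{1/d}$. Since $D(nx)/n\to\varphi_\X(x)$ in probability, the claim holds on $\Z^d$. It extends to $\R^d$ by homogeneity and continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Along integers $k\to\infty$, we have $v(t+k,t+k)\to w(t,t)$. Hence $p_\Y\le p_\X<p_c$, and $\varphi_\Y$ is a norm. For any $\eta>0$, \eqref{eq:asym} provides $s_0\ge1$ as in Proposition~\ref{prop:stab}. Distinguishing $s\le s_0$ from $s>s_0$, we find
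\[
\bar v(r)\le\max\{v(s_0,r),\,w(0,r-1)+\eta\}\qquad\text{for }r\ge s_0.
\]
As $\eta$ is arbitrary, $\bar v(r)\to0$. Now apply Proposition~\ref{prop:stab} along a sequence $\eta\downarrow0$.
\end{proof}

\subsection{Proof of the shape theorems for renewal contacts}
\begin{proof}[Proof of Theorem~\ref{thm:renewal}]
Let $H$ be the renewal measure, including a unit mass at $0$. Decomposing according to the left endpoint of the gap that covers $[s,t]$ gives
\begin{equation}\label{eq:renewal}
H([0,s))\,G(t)\le v(s,t)\le\int_{[0,s]}G(t-y)\,H(\d y).
\end{equation}

{\bf Part (i).} In the non-arithmetic case, $N(s)-s$ converges in law to $\mu$ by the renewal theorem~\cite[Chapter~XI]{F}. Since $\mu$ has no atoms, the distribution functions converge uniformly. This is~\eqref{eq:asym}, with $\Y$ the stationary renewal process. In the arithmetic case, $N(k)-k$ converges to $\mu$ in total variation along the integers, and $N(s)=N(\lceil s\rceil)$. This is~\eqref{eq:asym}, with $\Y$ the stationary renewal process on $\Z$. In both cases $Q_w(\cdot,U_e)$ acts, on $[0,\infty)$ or on $\N_0$ respectively, as the translation by a random variable with law $\mu$. Thus $\varphi_\Y=\varphi^{(\mu)}$, and Theorem~\ref{thm:asym} gives (W).

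Assume~\eqref{eq:3d}, which says that $\int_0^\infty r^{3d-1}G(r)^{2d}\,\d r<\infty$. Since $H([y,y+1])\le H([0,1])$ for all $y$, the upper bound in~\eqref{eq:renewal} yields
\[
\bar v(r)\le H([0,1])\sum_{j\ge0}G(r+j)\le H([0,1])\int_{r-1}^\infty G(y)\,\d y\qquad\text{for }r\ge1.
\]
Hardy's inequality~\cite[Theorem~330]{HLP} states that
\[
\int_0^\infty r^{d-1}\Big(\int_r^\infty G(y)\,\d y\Big)^{2d}\d r\le2^{2d}\int_0^\infty r^{3d-1}G(r)^{2d}\,\d r.
\]
So~\eqref{eq:moment-bar} holds, and (S) follows.

Conversely, assume (S) and work with the original sets $\X_e$. Since $\varphi^{(\mu)}$ is a norm, there are constants $0<c_-<c_+$ such that almost surely $c_-|x|<D(x)<c_+|x|$ for all large $|x|$. For $x\ne o$, the time $D(x)$ belongs to the closed set $\bigcup_{e\ni x}\X_e$. Hence this set avoids $[c_-|x|,c_+|x|]$ for only finitely many $x$. These events are independent for sites with $|x|$ even, so the second Borel--Cantelli lemma gives
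\[
\sum_{k\text{ even}}k^{d-1}v(c_-k,c_+k)^{2d}<\infty.
\]
The lower bound in~\eqref{eq:renewal}, together with $H([0,s))\sim s/\E\xi_1$, implies $\sum_{k\text{ even}}k^{3d-1}G(c_+k)^{2d}<\infty$. As $G$ is monotone, this is~\eqref{eq:3d}.

{\bf Part (ii).} Consider $\X':=\{\log(1+t)\colon t\in\X\}$, with void function $v'$. Its infection times are $\log(1+D(x))$, and $p_{\X'}=p_\X$. By the Dynkin--Lamperti theorem~\cite[Section~8.6]{BGT}, $(N(s)-s)/s$ converges in law, as $s\to\infty$, to the distribution with density $\pi^{-1}\sin(\pi\alpha)z^{-\alpha}(1+z)^{-1}$ on $(0,\infty)$. The substitution $r=\log(1+z)$ shows that the waiting times of $\X'$ converge in law to $\mu_\alpha$. Again the distribution functions converge uniformly. The density of $\mu_\alpha$ is continuous and decreasing, so by~\cite[Proposition~2.4]{JLV} it is the waiting-time density of a stationary set $\Y$. Thus $\X'$ satisfies~\eqref{eq:asym}, with $\varphi_\Y=\varphi^{(\mu_\alpha)}$.

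It remains to check~\eqref{eq:moment-bar}. The number of renewals in $[0,s]$, counting the one at $0$, is at most the first index $j$ with $\xi_j>s$. So $H([0,s])\le1/G(s)$, and~\eqref{eq:renewal} gives $v(s,t)\le G(t-s)/G(s)$. Potter's bounds~\cite[Theorem~1.5.6]{BGT} and the monotonicity of $G$ provide $K_3$ such that $G(zy)\le K_3z^{-\alpha/2}G(y)$ for all $y,z\ge1$. For $s\ge0$ and $r\ge\log2$, we obtain
\[
v'(s,s+r)=v(\e^s-1,\e^{s+r}-1)\le\frac{G(\e^s(\e^r-1))}{G(\e^s)}\le K_3(\e^r-1)^{-\alpha/2}.
\]
Therefore $\X'$ satisfies (S) by Theorem~\ref{thm:asym}. Evaluating~\eqref{eq:shape} for $\X'$ at time $\log(1+t)$ completes the proof.
\end{proof}

\subsection{Proofs of the speed comparisons}
Let $\varphi_n$, $\varphi_n'$ and $\varphi_R$ be the norms with unit balls $\Bcal_n$, $\Bcal_n'$ and $\Bcal_R$. The model with $n$ repeated contacts has void function $(1-(t-s))_+^n$. In our representation, it is therefore FPP with the weights $\tau^{(n)}_e:=1-U_e^{1/n}$.

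\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
{\bf Interlacing.} For the perturbed lattice, $v(s,t)=\prod_k(1-\ell_k)^n$, where $\ell_k$ is the length of $[s,t]\cap[k,k+1]$. By continuity, $v(s,h_e(s))=U_e>0$. So the interval $[s,h_e(s)]$ contains no full day, and it has at most one integer in its interior. Let $\ell$ and $\ell'$ be the lengths of its parts before and after that integer. If there is no such integer, let $\ell$ be its full length and $\ell':=0$. Then $(1-\ell)(1-\ell')=U_e^{1/n}$, which means that
\begin{equation}\label{eq:identity}
h_e(s)-s=\ell+\ell'=\tau_e^{(n)}+\ell\ell'.
\end{equation}
On the other hand, $1-(\ell+\ell')/2\ge\sqrt{(1-\ell)(1-\ell')}=U_e^{1/(2n)}$. Therefore $\tau_e^{(n)}\le h_e(s)-s\le2\tau_e^{(2n)}$, and $\frac12\Bcal'_{2n}\subset\Bcal_n\subset\Bcal_n'$.

{\bf Strictness.} Fix $n$, and let $a$ be the constant of (F3) for $\tau^{(n)}$. Along a fixed self-avoiding path $\g=(e_1,\dots,e_k)$ from $o$, put $t_0:=0$ and $t_i:=h_{e_i}(t_{i-1})$. Given $t_0,\dots,t_{i-1}$ with $t_{i-1}=s$, the time $t_i$ has the law of $N(s)$, which is one of the $2n$ uniform contacts of two consecutive days. For $\eps<1/(4n)$, it thus lies within distance $\eps$ of $\Z$ with conditional probability at most $4n\eps$. The probability that this happens for at least $ak/4$ indices $i\ge1$, on some self-avoiding path of length $k$ from $o$, is at most $(2d)^k2^k(4n\eps)^{ak/4}$. Fix $\eps$ so small that this bound is summable in $k$.

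Almost surely, every sufficiently long self-avoiding path from $o$ then has fewer than $ak/4$ such indices and satisfies $t_k\ge\tau^{(n)}(\g)\ge ak$. Hence at least $ak/2$ integers in $(0,t_k)$ are at distance more than $\eps$ from all the $t_i$. Each of them belongs to a different step of the path and contributes $\ell\ell'\ge\eps^2$ in~\eqref{eq:identity}. So $h_\g(0)\ge\tau^{(n)}(\g)+a\eps^2|\g|/2$. It follows that $\varphi_n(x)\ge\varphi'_n(x)+a\eps^2|x|/2$, and thus $\Bcal_n\subset\operatorname{int}\Bcal_n'$.

{\bf Rate.} Below, $c_1,\dots,c_4$ are positive constants depending only on $d$. The variables $E_e:=-\log U_e$ are standard exponential, and $E_e-n\tau^{(n)}_e=\int_0^{E_e}(1-\e^{-y/n})\,\d y$. Hence
\begin{equation}\label{eq:taylor}
\frac{\min\{E_e,1\}^2}{4n}\le E_e-n\tau_e^{(n)}\le\frac{E_e^2}{2n},\qquad\tau_e^{(1)}\le n\tau_e^{(n)}\le E_e.
\end{equation}
The last two inequalities give $c_1\varphi_R\le n\varphi_n'\le\varphi_R$. By (F1), the weights $\min\{E_e,1\}^2$ have a norm as their time constant. Summing the first inequality along paths therefore gives $\varphi_R-n\varphi_n'\ge c_2\varphi_R/n$.

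For the opposite bound, let $\g$ be a self-avoiding path from $o$ to $x$ of minimal $\tau^{(n)}$-weight, which exists by (F3). For large $|x|$, we have $\tau^{(1)}(\g)\le n\tau^{(n)}(\g)\le\rho_E(o,x)\le2\varphi_R(x)$ by (F2). Applying (F3) to $\tau^{(1)}$ and (F4) to the weights $E_e^2$, we get $\sum_{e\in\g}E_e^2\le2c_3\varphi_R(x)$. By~\eqref{eq:taylor}, $\rho_E(o,x)\le n\tau^{(n)}(\g)+c_3\varphi_R(x)/n$, and so $\varphi_R-n\varphi'_n\le c_3\varphi_R/n$.

Dividing both bounds by $\varphi_n'$ gives $c_2\le\varphi_R(x)/\varphi'_n(x)-n\le c_4$ for all $x\ne o$, with $c_4:=c_3/c_1$. This says that
\[
(n+c_2)\Bcal_R\subset\Bcal'_n\subset(n+c_4)\Bcal_R\qquad\text{for all }n\in\N.
\]
Using the first inclusion for $2n$ and the second for $n$ proves the theorem with $c=c_2/2$ and $C=c_4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Let $\Lambda(t)$ be the expected number of contacts in $[0,t]$. Since $p_\X=0$, this function is continuous with $\Lambda(0)=0$, and $\Lambda(t)\le\lambda(t+1)$. Markov's inequality gives
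\[
\tau^{(1)}_e=1-U_e\le1-v(s,h_e(s))\le\Lambda(h_e(s))-\Lambda(s).
\]
Summing along paths, we obtain $\rho_{\tau^{(1)}}(o,x)\le\lambda(D(x)+1)$. Hence $\varphi_1'\le\lambda\varphi_\X$, which is the claim.
\end{proof}

\end{document}
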